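\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\fd}{\precsim_{\mathrm{fd}}}
\newcommand{\rcd}{\mathrm{rc}_{\mathrm{diag}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mdim}{mdim}

\title{Diagonal comparison and dynamical dimension}
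\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study comparison through the diagonal for the pair $(C(X)\subset C(X)\rtimes_{\mathrm r}G)$ of a minimal action on an arbitrary infinite compact metrisable space with an invariant measure. We attach a radius of comparison to the pair and prove a formula of Phillips--Toms type: the radius is at least half of Meyerovitch's dynamical dimension, with equality under dynamical comparison. No Rokhlin towers, freeness or amenability are required.

As a consequence, for free minimal actions of all countably infinite amenable groups, the corresponding comparison property is equivalent to almost finiteness and to tracial $\mathcal Z$-stability of the pair. This extends a theorem of Kopsacheilis and Winter from the Cantor set to all compact metrisable spaces. Along the way we show that tracial divisibility of the diagonal survives without projections.
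\end{abstract}

\maketitle

\section*{Introduction}
\renewcommand{\thetheorem}{\Alph{theorem}}
\setcounter{theorem}{0}

\noindent For a simple, separable, nuclear, non-elementary $\mathrm C^*$-algebra, the ability to compare positive elements by traces forces $\mathcal Z$-stability. This was the last open implication of the Toms--Winter conjecture, and it has now been proved \cite{OAI26a,EHSSTW26}. Kerr's programme \cite{Ker20} seeks the same picture for a free minimal action $G\acts X$ of an amenable group. There the role of $\mathcal Z$-stability is played by \emph{almost finiteness}, which is equivalent to \emph{tracial $\mathcal Z$-stability} of the pair $(C(X)\subset C(X)\rtimes_{\mathrm r}G)$ \cite{LiaTik22,KLTV24}. It is less clear what should play the role of strict comparison.

On zero-dimensional spaces there is a good answer. Kopsacheilis and Winter \cite{KopWin24} introduced \emph{diagonal comparison}, in which a Cuntz subequivalence is required to factor into three steps, the middle one being implemented by a normaliser. They showed that for free minimal Cantor actions of amenable groups this is equivalent to tracial $\mathcal Z$-stability of the pair. Glasner and Liu \cite{GlaLiu26} have since proved that every free action of a countably infinite amenable group on a finite-dimensional compact metrisable space is almost finite. The failure of regularity is therefore an infinite-dimensional phenomenon.

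In infinite dimensions, Kerr's \emph{dynamical comparison} of open sets is too weak. It holds for all minimal homeomorphisms \cite{Nar22}, including those of Giol and Kerr \cite{GioKer10}, whose crossed products are not $\mathcal Z$-stable. What it misses is the \emph{small boundary property} \cite[Theorem~6.1]{KerSza20}. The Phillips--Toms conjecture predicts the size of the defect: the radius of comparison \cite{Tom06} of the crossed product should be half the mean dimension. Niu proved the upper bound in the presence of Rokhlin towers and comparison of open sets \cite{Niu22,Niu24}. Hirshberg and Phillips found cohomological lower bounds \cite{HirPhi22}. Equality for $G=\Z$ was established recently in \cite{OAI26b}, using towers and a nilpotence argument in complex cobordism. For general amenable groups, the required towers are not known to exist.

In this paper we show that comparison through the diagonal detects small boundaries, and measures their failure exactly, without any towers. We keep the three-step pattern of \cite{KopWin24}, but apply it to matrix-valued functions on $X$ and require the two outer steps to take place over $X$. Write $D=C(X)$ and $A=C(X)\rtimes_{\mathrm r}G$. For $a\in M_\infty(D)_+$ and an invariant probability measure $\mu$, let $d_\mu(a)$ be the integral of the rank of $a$.

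\begin{definition}\label{def:intro}
For $a,b\in M_\infty(D)_+$, we say that $a$ is \emph{fibrewise diagonally below} $b$, and write $a\fd b$, if for every $\varepsilon>0$ there are positive diagonal matrices $a',b'$ over $D$ such that
\begin{enumerate}[label=(\roman*)]
\item $(a-\varepsilon)_+$ is Cuntz below $a'$ in $M_\infty(D)$,
\item $a'$ is dynamically below $b'$,
\item $b'$ is Cuntz below $b$ in $M_\infty(D)$.
\end{enumerate}
The \emph{diagonal radius of comparison} $\rcd(D\subset A)$ is the infimum of all $r\ge0$ such that $a\fd b$ whenever $d_\mu(a)+r<d_\mu(b)$ for all invariant $\mu$. If $r=0$ has this property, the pair has \emph{fibrewise diagonal comparison}.
\end{definition}

The invariant that matches this radius is the \emph{dynamical dimension} $\dim(X,G)$ of Meyerovitch \cite{Mey26}. It is defined like covering dimension, except that the order of a cover is integrated against invariant measures (Definition~\ref{def:dim}). In the next statement, dynamical comparison of the pair means Kerr's comparison for open subsets of finitely many copies of $X$ (Definition~\ref{def:dyn}).

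\begin{theorem}\label{thm:introB}
Let $G\acts X$ be a minimal action of a countable group on an infinite compact metrisable space, admitting an invariant probability measure. Then
\[
\rcd(D\subset A)\ \ge\ \tfrac12\dim(X,G),
\]
and equality holds in $[0,\infty]$ if $(D\subset A)$ has dynamical comparison.
\end{theorem}

Dynamical comparison enters only in the middle step. If condition (ii) of Definition~\ref{def:intro} is replaced by the corresponding inequality of measures, then equality holds for every action as in Theorem~\ref{thm:introB}; see Theorem~\ref{thm:main}. At radius zero we obtain a dynamical Toms--Winter theorem with no restriction on the amenable group or on the space.

\begin{corollary}\label{cor:introC}
Let $G\acts X$ be a free minimal action of a countably infinite amenable group on a compact metrisable space. The following are equivalent:
\begin{enumerate}[label=\normalfont(\roman*)]
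\item $(D\subset A)$ has fibrewise diagonal comparison.
\item The action is almost finite.
\item $(D\subset A)$ is tracially $\mathcal Z$-stable.
\end{enumerate}
\end{corollary}

The main new implication is (i)$\implies$(ii). Where towers are available, Theorem~\ref{thm:introB} takes a familiar form.

\begin{corollary}\label{cor:introD}
For every minimal action of a countably infinite amenable group on an infinite compact metrisable space, $\rcd(D\subset A)\ge\frac12\mdim(X,G)$. Equality holds for free minimal actions of $\Z^d$. For $d=1$, the diagonal radius of comparison agrees with the radius of comparison of $A$.
\end{corollary}

The arguments of \cite{KopWin24} rely on dividing projections of $D$ in trace. When $X$ is connected there are no projections to divide, but the resulting approximation statement \cite[Corollary~2.5]{KopWin24} has a substitute. It holds however large the dimension of $X$ is.

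\begin{theorem}\label{thm:introE}
Let $G\acts X$ be as in Theorem~\ref{thm:introB}. Given $f\in D_+$, a nonempty open set $V\subset X$ and $\delta>0$, there is a positive diagonal matrix $c$ over $D$, vanishing outside $V$, with $|d_\mu(c)-\int f\,d\mu|<\delta$ for all invariant $\mu$.
\end{theorem}

Behind Theorem~\ref{thm:introE} is a decomposition of almost all of $X$ into cells around a small marker set. The cells need not be F{\o}lner, so they do not form towers, but they suffice for the lower bound in Theorem~\ref{thm:introB}. We express $\dim(X,G)$ as the average number of zeros that cannot be removed from a tuple of real functions. The cells allow us to move the whole tuple into a small set. A single application of comparison then removes one zero on a set of definite measure, unless the average number of zeros is already close to twice the radius. The upper bound is a general position argument.

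Several ingredients have precedents. Marker decompositions go back to the Voronoi constructions of \cite{GLT16}. The idea of using Cuntz comparison to extend sphere-valued maps is due to Phillips \cite{Phi23}, who treated $C(X)$ without dynamics. Our upper bound is a measure-averaged relative of the comparison theorem for $C(X)$ in \cite{Tom09}. Other operator-algebraic descriptions of the small boundary property, in terms of uniform $2$-norms, appear in \cite{KLTV24,EllNiu24}. A dynamical Cuntz semigroup and a dynamical radius of comparison are studied in \cite{BPWZ24,AsaPhi26}. Our invariant differs in that the elements being moved must be diagonal, and our lower bound makes no assertion about theirs.

We stress that Theorem~\ref{thm:introB} concerns the pair. It falls short of the Phillips--Toms conjecture for general amenable groups, and we do not prove that $\mathcal Z$-stability of $A$ alone implies small boundaries. Section~\ref{sec:ambient} explains where the argument stops.

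\section{Fibrewise diagonal comparison}
\renewcommand{\thetheorem}{\thesection.\arabic{theorem}}
\setcounter{theorem}{0}

\noindent We first fix notation. Throughout, a countable discrete group $G$ acts on a compact metrisable space $X$. The weak$^*$-compact set $\cM$ of invariant Borel probability measures is assumed to be nonempty. The phrase `for all $\mu$' always refers to $\cM$.

We regard $a\in M_n(D)_+$ as a matrix-valued function on $X$. Its rank $\rk a\colon X\to\{0,\dots,n\}$ is lower semicontinuous, and $d_\mu(a)=\int\rk a\,d\mu$. These are exactly the restrictions to $M_\infty(D)_+$ of the dimension functions of the tracial states of $A$. A \emph{diagonal element} is a matrix $a=\diag(a_1,\dots,a_n)$ with $a_i\in D_+$. Its support is the open set
\[
\supp(a)=\{(x,i):a_i(x)>0\}\subset X\times\N .
\]

We write $a\precsim_D b$ for Cuntz subequivalence in $M_\infty(D)$; it implies $\rk a\le\rk b$. We use two standard consequences of \cite[Lemma~2.2]{KirRor02}. If $\|a-b\|<\varepsilon$, then $(a-\varepsilon)_+\precsim_D b$. If $a\precsim_D b$ and $\varepsilon>0$, then $(a-\varepsilon)_+=y^*by$ for some matrix $y$ over $D$.

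All our uniform estimates come from the following version of Dini's theorem.

\begin{lemma}\label{lem:dini}
Let $(\varphi_k)_k$ be upper semicontinuous real functions on $X$ decreasing pointwise to a bounded function $\varphi$, and let $\psi$ be bounded and lower semicontinuous. If $\int\varphi\,d\mu<\int\psi\,d\mu$ for all $\mu$, then there are $k$ and $\kappa>0$ such that $\int\varphi_k\,d\mu+\kappa<\int\psi\,d\mu$ for all $\mu$.
\end{lemma}

\begin{proof}
The maps $\mu\mapsto\int(\varphi_k-\psi)\,d\mu$ are upper semicontinuous on $\cM$. The compact sets on which they are nonnegative decrease and have empty intersection, so one of them is empty. The corresponding map attains a negative maximum.
\end{proof}

\begin{definition}\label{def:dyn}
Let $a,b$ be diagonal elements. We say that $a$ is \emph{dynamically below} $b$, and write $a\prec b$, if the following holds. For every compact $K\subset\supp(a)$ there are finitely many open sets $U_j\subset X$, elements $s_j\in G$ and indices $i_j,k_j\in\N$ such that the sets $U_j\times\{i_j\}$ cover $K$, and the sets $s_jU_j\times\{k_j\}$ are pairwise disjoint subsets of $\supp(b)$.

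The pair $(D\subset A)$ has \emph{dynamical comparison} if $a\prec b$ for all diagonal elements with $d_\mu(a)<d_\mu(b)$ for all $\mu$.
\end{definition}

\begin{remark}\label{rmk:dyn}
Restricted to $a,b\in D_+$, this is the comparison property of \cite[Definition~3.2]{Ker20}, which we call \emph{comparison of open sets}. The pair has dynamical comparison precisely when each product action $G\times\Z/n\acts X\times\Z/n$ has comparison of open sets.

Clearly $a\prec b$ implies $d_\mu(a)\le d_\mu(b)$. It also implies Cuntz subequivalence in $M_\infty(A)$. Indeed, in the notation above, choose $h_j\in D_+$ with open support $U_j$ and set $w=\sum_ju_{s_j}h_j\otimes e_{k_j,i_j}$. By disjointness, $w^*cw$ is diagonal whenever $c$ is, so $w$ is a one-sided normaliser as in \cite{LiaTik22}. Moreover, $w^*bw$ is strictly positive on $K$.
\end{remark}

\begin{definition}\label{def:bounds}
Let $r\in[0,\infty)$. We call $r$ a \emph{comparison bound} if the following holds. Whenever $a,b\in M_\infty(D)_+$ satisfy $d_\mu(a)+r<d_\mu(b)$ for all $\mu$, and $\varepsilon>0$, there are diagonal elements $a',b'$ with
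\[
(a-\varepsilon)_+\precsim_D a',\qquad a'\prec b',\qquad b'\precsim_D b .
\]
We call $r$ a \emph{tracial bound} if the same holds with $a'\prec b'$ replaced by $d_\mu(a')\le d_\mu(b')$ for all $\mu$.
\end{definition}

Thus $\rcd(D\subset A)$ is the infimum of the comparison bounds, with $\inf\emptyset=\infty$, and fibrewise diagonal comparison means that $0$ is a comparison bound. Every comparison bound is a tracial bound.

\begin{proposition}\label{prop:kerr}
If $(D\subset A)$ has fibrewise diagonal comparison, then the action has comparison of open sets.
\end{proposition}

\begin{proof}
Let $O,O'\subset X$ be open with $\mu(O)<\mu(O')$ for all $\mu$, and let $K\subset O$ be compact. Choose $a,b\in D_+$ with open supports $O$ and $O'$ and with $a=1$ on $K$. Take $a',b'$ as in Definition~\ref{def:bounds} for $\varepsilon=1/2$.

Since $\rk a'\ge1$ on $K$, some compact $K'\subset\supp(a')$ projects onto $K$. Since $\rk b'\le\chi_{O'}$, the projection $\supp(b')\to X$ is injective with image in $O'$. Apply Definition~\ref{def:dyn} to $K'$. The resulting sets $U_j$ cover $K$, and the sets $s_jU_j$ are pairwise disjoint subsets of $O'$.
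\end{proof}

We turn to the dynamical side of the formula.

\begin{definition}[\cite{Mey26}]\label{def:dim}
For a finite open cover $\mathcal V$ of $X$, let $\ord(\mathcal V,x)$ be one less than the number of its members containing $x$. The \emph{dynamical dimension} of the action is
\[
\dim(X,G)=\sup_{\mathcal U}\ \inf_{\mathcal V}\ \sup_{\mu\in\cM}\int\ord(\mathcal V,x)\,d\mu(x),
\]
where $\mathcal U$ runs over the finite open covers of $X$ and $\mathcal V$ over the finite open covers refining $\mathcal U$.
\end{definition}

It will be more convenient to count zeros than overlaps.

\begin{definition}\label{def:zeta}
A \emph{tuple} is a continuous map $F=(f_1,\dots,f_n)\colon X\to[-1,1]^n$. A \emph{modification} of $F$ is a tuple $F'=(f'_1,\dots,f'_n)$ such that $f_i'(x)=f_i(x)$ whenever $|f_i(x)|=1$. Set
\[
Z(F)=\sup_{\mu\in\cM}\sum_{i=1}^n\mu(\{f_i=0\}),\qquad \zeta(F)=\inf_{F'}Z(F'),\qquad \zeta(X,G)=\sup_F\zeta(F),
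\]
where $F'$ runs over the modifications of $F$, and $F$ over tuples of all lengths.
\end{definition}

A modification of a modification is again a modification.

\begin{lemma}\label{lem:sharpen}
If $\zeta(F)<t$, then $F$ has a modification $F'$ such that $\sum_i\mu(\{|f'_i|<1\})<t$ for all $\mu$. We can arrange that $\{f_i'=1\}$ is a neighbourhood of $\{f_i=1\}$ and that $\{f_i'=-1\}$ is a neighbourhood of $\{f_i=-1\}$.
\end{lemma}

\begin{proof}
Take a modification $(g_i)_i$ with $Z((g_i)_i)<t$. By Lemma~\ref{lem:dini} there is $\eta\in(0,1)$ with $\sum_i\mu(\{|g_i|\le\eta\})<t$ for all $\mu$. Let $f_i'$ be the truncation of $g_i/\eta$ to $[-1,1]$.
\end{proof}

\begin{lemma}\label{lem:dimzeta}
We have $\dim(X,G)\le\zeta(X,G)$.
\end{lemma}

\begin{proof}
Let $\mathcal U=\{U_1,\dots,U_n\}$ be an open cover and let $t>\zeta(X,G)$. Choose a tuple with $f_i=-1$ outside $U_i$ and such that the sets $\{f_i=1\}$ cover $X$. Take $F'$ from Lemma~\ref{lem:sharpen} and put
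\[
V_i=\{f_i'>-1\}\cap\bigcap_{k<i}\{f_k'<1\}\subset U_i .
\]
Each $x$ belongs to $V_i$ for the least $i$ with $f'_i(x)=1$, so these sets form an open cover $\mathcal V$. If $x\in V_k\cap V_i$ with $k<i$, then $|f_k'(x)|<1$. Hence $\ord(\mathcal V,x)\le\#\{k:|f'_k(x)|<1\}$, and the integral of the right-hand side is less than $t$ for all $\mu$.
\end{proof}

The action has the \emph{small boundary property} if $X$ has a basis of open sets whose boundaries are null for all $\mu$. For amenable groups this is the usual notion; see \cite{KerSza20}.

\begin{lemma}\label{lem:sbp}
The action has the small boundary property if and only if $\zeta(X,G)=0$.
\end{lemma}

\begin{proof}
Assume the small boundary property, and let $F$ be a tuple. By compactness there are open sets $B_i$ with null boundaries such that $\{f_i=1\}\subset B_i$ and $\overline{B_i}\subset\{f_i>-1\}$. Choose a continuous $g_i\colon X\to[0,1]$ that vanishes exactly on $\partial B_i$ and equals $1$ on $\{|f_i|=1\}$. Set $f_i'=g_i$ on $B_i$ and $f_i'=-g_i$ elsewhere. This is a modification with $Z(F')=0$.

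Conversely, assume $\zeta(X,G)=0$, and let $O$ be an open neighbourhood of a point $x$. Choose $f^{(0)}\colon X\to[-1,1]$ with $f^{(0)}(x)=1$ and $f^{(0)}=-1$ outside $O$. For $k\ge1$, obtain $f^{(k)}$ from $f^{(k-1)}$ by Lemma~\ref{lem:sharpen} with $t=1/k$. The sets $B_\pm=\bigcup_k\{f^{(k)}=\pm1\}$ are open and disjoint, and $x\in B_+\subset O$. The boundary of $B_+$ misses $B_+\cup B_-$. It therefore lies in every set $\{|f^{(k)}|<1\}$, and so it is null for all $\mu$.
\end{proof}

\section{Tracial divisibility}

\noindent In this section the action is minimal and $X$ is infinite. Every orbit is then infinite, so invariant measures have no atoms. Applying Lemma~\ref{lem:dini} to closed balls shrinking to a point, we see that for every $\delta>0$, each nonempty open set contains a nonempty, non-dense open set $U$ with $\sup_\mu\mu(U)<\delta$.

The next lemma moves almost all of $X$ into such a set $U$. Many translates of one marker function are needed. By cutting each translate at a different level, we ensure that all the cuts together cost no more than the measure of $U$.

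\begin{lemma}\label{lem:cells}
Let $U\subset X$ be open and nonempty. There are $g_1,\dots,g_N\in G$ and open sets $W_1,\dots,W_N$ with pairwise disjoint closures such that $g_l\overline{W_l}\subset U$ for each $l$, and
\[
\mu\Big(X\setminus\bigcup_{l=1}^NW_l\Big)\le\mu(U)\qquad\text{for all }\mu .
\]
\end{lemma}

\begin{proof}
Choose a continuous $\varphi\colon X\to[0,1]$ that vanishes outside $U$ and equals $1$ on some nonempty open set. By minimality and compactness there are $g_1,\dots,g_N\in G$ such that each $x$ satisfies $\varphi(g_lx)=1$ for some $l$. Choose pairwise disjoint intervals $[\alpha_l,\beta_l]\subset(0,1)$ with $\alpha_l<\beta_l$, and set
\[
W_l=\{x:\varphi(g_lx)>\beta_l,\ \text{and}\ \varphi(g_kx)<\alpha_k\text{ for all }k<l\}.
\]
On $\overline{W_l}$ the same inequalities hold in their weak form. Hence the closures are pairwise disjoint and $g_l\overline{W_l}\subset U$.

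Suppose that $\varphi(g_lx)\notin[\alpha_l,\beta_l]$ for every $l$. Then $x\in W_l$ for the least $l$ with $\varphi(g_lx)>\beta_l$. By invariance of $\mu$ and disjointness of the intervals,
\[
\mu\Big(X\setminus\bigcup_lW_l\Big)\le\sum_l\mu\big(\varphi^{-1}([\alpha_l,\beta_l])\big)\le\mu(U).\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{thm:introE}.

\begin{theorem}\label{thm:div}
Let $f\in D_+$, let $V\subset X$ be open and nonempty, and let $\delta>0$. There is a diagonal element $c$, vanishing outside $V$, such that $|d_\mu(c)-\int f\,d\mu|<\delta$ for all $\mu$.
\end{theorem}

\begin{proof}
Choose a nonempty open $U\subset V$ with $(\|f\|+1)\sup_\mu\mu(U)<\delta$, and apply Lemma~\ref{lem:cells}. The function
\[
\theta(x)=\sum_{l=1}^Nf(g_l^{-1}x)\,\chi_{g_lW_l}(x)
\]
is bounded and lower semicontinuous, and it vanishes outside $U$. Its integral equals the integral of $f$ over $\bigcup_lW_l$, so it is within $\|f\|\mu(U)$ of $\int f\,d\mu$.

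Choose $c_j\in D_+$ with open support $\{\theta>j-1\}$ for $j\ge1$; only finitely many are nonzero. Then $c=\diag(c_1,c_2,\dots)$ has rank $\lceil\theta\rceil$, and $0\le\lceil\theta\rceil-\theta\le\chi_U$. The estimate follows.
\end{proof}

\section{Main result and consequences}

\noindent We start with the upper bound, for which minimality is not needed. The point of the first lemma is that the losses incurred in diagonalising $a$ and in diagonalising $b$ are paid for out of the same dimension.

Let $\Delta$ be a finite-dimensional simplex. For $y\in\Delta$, let $j(y)$ be the dimension of the smallest face containing $y$. We call a family of subspaces $E(y)\subset\C^n$ \emph{semialgebraic} if $\{(y,v):v\in E(y)\}$ is a real semialgebraic set.

\begin{lemma}\label{lem:flags}
Let $E(y)$ and $E'(y)$, for $y\in\Delta$, be semialgebraic families of subspaces of $\C^n$. For bases $S=(s_1,\dots,s_n)$ and $T=(t_1,\dots,t_n)$ of $\C^n$, define two integers:
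\begin{itemize}
\item $p(y)$ is the least $k\ge0$ such that no nonzero vector of $E(y)$ is orthogonal to all of $s_1,\dots,s_k$;
\item $q(y)$ is the largest $k\ge0$ such that the orthogonal projections of $t_1,\dots,t_k$ to $E'(y)$ are linearly independent.
\end{itemize}
One can choose $S$ and $T$ so that, for all $y\in\Delta$,
\begin{equation}\label{eq:flags}
p(y)-q(y)\le\dim E(y)-\dim E'(y)+\lfloor j(y)/2\rfloor .
\end{equation}
\end{lemma}

\begin{proof}
Fix $y$ and write $e=\dim E(y)$ and $e'=\dim E'(y)$. Always $p(y)\ge e$ and $q(y)\le e'$. Recall that, among the complex $u\times v$ matrices with $u\ge v\ge1$, those of rank less than $v$ have complex codimension $u-v+1$.

For $k\ge1$, the condition $p(y)\ge e+k$ is either impossible, or says that the $(e+k-1)\times e$ matrix of inner products of $s_1,\dots,s_{e+k-1}$ with a basis of $E(y)$ has rank less than $e$. This is a condition on $S$ of real codimension $2k$. For $1\le l\le e'$, the condition $q(y)\le e'-l$ says that the projections of $t_1,\dots,t_{e'-l+1}$ to $E'(y)$ are dependent. This is a condition on $T$ of real codimension $2l$.

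Now fix an open face of dimension $j$, and integers $k,l\ge0$ with $2(k+l)>j$. Consider the set of triples $(y,S,T)$, with $y$ in that face, such that
\[
p(y)\ge\dim E(y)+k,\qquad q(y)\le\dim E'(y)-l .
\]
This set is semialgebraic, and its fibres over $y$ have dimension at most $4n^2-2(k+l)$. By the dimension theory of semialgebraic sets \cite[Sections~2.8 and~9.3]{BCR98}, it has dimension less than $4n^2$, and so does its projection to the space of pairs $(S,T)$. There are finitely many faces, and only $k,l\le n$ can occur. Any pair of bases outside all these projections satisfies \eqref{eq:flags}.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $a,b\in M_n(D)_+$ satisfy $d_\mu(a)+\frac12\dim(X,G)<d_\mu(b)$ for all $\mu$, and let $\varepsilon>0$. There are diagonal elements $a',b'$ such that $(a-\varepsilon)_+\precsim_Da'$, $b'\precsim_Db$, and $d_\mu(a')<d_\mu(b')$ for all $\mu$.
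\end{proposition}

\begin{proof}
Let $\alpha(x)$ be the number of eigenvalues of $a(x)$ in $[\varepsilon/4,\infty)$, counted with multiplicity. The function $\alpha$ is upper semicontinuous and $\alpha\le\rk a$. By Lemma~\ref{lem:dini}, applied to the functions $-\rk(b-2/k)_+$, there are $\eta>0$ and $r>\frac12\dim(X,G)$ such that $\beta=\rk(b-2\eta)_+$ satisfies
\begin{equation}\label{eq:gap}
\int\alpha\,d\mu+r<\int\beta\,d\mu\qquad\text{for all }\mu .
\end{equation}
Choose a finite cover $\mathcal V$ by nonempty open sets, on each of which $a$ varies by less than $\varepsilon/4$ and $b$ by less than $\eta$, such that
\begin{equation}\label{eq:order}
\int\ord(\mathcal V,x)\,d\mu(x)<2r\qquad\text{for all }\mu .
\end{equation}
A partition of unity subordinate to $\mathcal V$ gives a map $\phi$ from $X$ to the simplex $\Delta$ with vertex set $\mathcal V$, and $j(\phi(x))\le\ord(\mathcal V,x)$. Pick $x_V\in V$ for $V\in\mathcal V$, and define affine maps on $\Delta$ by
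\[
\tilde a(y)=\sum_Vy_Va(x_V),\qquad\tilde b(y)=\sum_Vy_Vb(x_V).
\]
Then $\|\tilde a\circ\phi-a\|<\varepsilon/4$ and $\|\tilde b\circ\phi-b\|<\eta$.

Let $E(y)$ be the spectral subspace of $\tilde a(y)$ for $[\varepsilon/2,\infty)$, and let $E'(y)$ be that of $\tilde b(y)$ for $(\eta,\infty)$. Both families are semialgebraic. By the min--max principle, $\dim E(\phi(x))\le\alpha(x)$ and $\dim E'(\phi(x))\ge\beta(x)$. Take $S,T,p,q$ from Lemma~\ref{lem:flags}. Combining \eqref{eq:flags}, \eqref{eq:gap} and \eqref{eq:order} gives
\begin{equation}\label{eq:pq}
\int p\circ\phi\,d\mu<\int q\circ\phi\,d\mu\qquad\text{for all }\mu .
\end{equation}

We construct $b'$ first. Put $B=(\tilde b\circ\phi-\eta)_+^{1/2}$, so that $B^2\precsim_Db$, and put $v_k=Bt_k$. Let $\Gamma_k$ be the Gram determinant of $v_1,\dots,v_k$, with $\Gamma_0=1$. Then $\Gamma_k(x)\neq0$ exactly when $k\le q(\phi(x))$.

Gram--Schmidt orthogonalisation with denominators cleared produces vectors $w_k=\sum_{i\le k}y_{k,i}v_i$, where the $y_{k,i}$ are polynomials in the inner products of the $v_i$, such that
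\[
\langle w_k,w_l\rangle=0\quad(k\ne l),\qquad\|w_k\|^2=\Gamma_{k-1}\Gamma_k .
\]
These identities hold for linearly independent $n$-tuples in $\C^n$, and hence by density for all $n$-tuples. The matrix with columns $w_k$ has the form $BY$ with $Y\in M_n(D)$. Thus $b'=Y^*B^2Y$ is diagonal, $b'\precsim_Db$ and $\rk b'=q\circ\phi$.

Next we construct $a'$. Since $E(y)=\ker(\varepsilon/2-\tilde a(y))_+$, the set of pairs $(y,v)$ with $v$ a unit vector in $E(y)$ is compact. It follows that the sets $\{p\circ\phi\ge k\}$ are closed. By \eqref{eq:pq} and Lemma~\ref{lem:dini}, they have closed neighbourhoods $N_k$ with $\sum_{k=1}^n\mu(N_k)<d_\mu(b')$ for all $\mu$. Choose $a'_k\in D_+$ equal to $1$ on $\{p\circ\phi\ge k\}$ and vanishing outside $N_k$. Then $a'=\diag(a_1',\dots,a_n')$ satisfies $d_\mu(a')<d_\mu(b')$ for all $\mu$.

By the definition of $p$ and compactness, there is $\kappa>0$ such that
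\[
\sum_ka_k'(x)|\langle v,s_k\rangle|^2\ge\kappa\|v\|^2\qquad(x\in X,\ v\in E(\phi(x))).
\]
The element $Q=(\tilde a\circ\phi-\varepsilon/2)_+^{1/2}$ has range in $E(\phi(x))$ at each $x$. Regarding $S$ as the matrix with columns $s_k$, we obtain $Q^2\le\kappa^{-1}QSa'S^*Q$. Finally $\|a-Q^2\|<\varepsilon$, so $(a-\varepsilon)_+\precsim_DQ^2\precsim_Da'$.
\end{proof}

For the lower bound we assume again that the action is minimal and $X$ is infinite. The following lemma is the only place where a tracial bound is used. It provides a single section that is nonzero on a set of controlled measure.

\begin{lemma}\label{lem:section}
Let $r$ be a tracial bound and let $U\subset X$ be open and not dense. Let $b\in M_n(D)_+$ vanish outside $U$, and let $\psi\colon X\to\{0,1,\dots\}$ be upper semicontinuous with $\psi\le\rk b$. For every $\delta>0$ there is a continuous map $\xi\colon X\to\C^n$ such that $\xi(x)\in\ran b(x)$ for all $x$, and
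\[
n\,\mu(\{\xi\ne0\})\ge\int\psi\,d\mu-r-\delta\qquad\text{for all }\mu .
\]
\end{lemma}

\begin{proof}
For $k=1,\dots,n$ choose $a_k\in D_+$ equal to $1$ on the closed set $\{\psi\ge k\}$ and vanishing outside the open set $\{\rk b\ge k\}$. Then $a=\diag(a_1,\dots,a_n)$ satisfies $\rk a\le\rk b$ and $\rk(a-1/2)_+\ge\psi$. By Theorem~\ref{thm:div} there is a diagonal element $c$, vanishing on $U$, with $r<d_\mu(c)<r+\delta/2$ for all $\mu$.

Now $d_\mu(a)+r<d_\mu(b\oplus c)$ for all $\mu$. Definition~\ref{def:bounds} with $\varepsilon=1/2$ yields a diagonal element $b'\precsim_Db\oplus c$ with $d_\mu(b')\ge\int\psi\,d\mu$ for all $\mu$. By Lemma~\ref{lem:dini} there is $\eta>0$ such that
\[
d_\mu((b'-\eta)_+)>\int\psi\,d\mu-\delta/2\qquad\text{for all }\mu .
\]
Write $(b'-\eta)_+=y^*(b\oplus c)y$ with $y$ a matrix over $D$. Since the left-hand side is diagonal, the columns of $(b\oplus c)^{1/2}y$ are pairwise orthogonal at each point $x$, and exactly $\rk(b'-\eta)_+(x)$ of them are nonzero. Let $\xi$ consist of the first $n$ coordinates of the sum of these columns. Then $\xi(x)\in\ran b(x)$.

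If $x\in U$, all the columns lie in $\C^n\oplus0$. At most $n$ of them are nonzero, and $\xi(x)\ne0$ as soon as one of them is. If $x\notin U$, at most $\rk c(x)$ of them are nonzero. Therefore
\[
\rk(b'-\eta)_+\le n\,\chi_{\{\xi\ne0\}}+\rk c ,
\]
and integration gives the claim.
\end{proof}

\begin{lemma}\label{lem:round}
Let $r$ be a tracial bound, let $U\subset X$ be open and not dense, and put $u=\sup_\mu\mu(U)$. If $F=(f_1,\dots,f_n)$ is a tuple with every $f_i$ equal to $1$ outside $U$, then $\zeta(F)\le2r+3u$.
\end{lemma}

\begin{proof}
Put $s=\zeta(F)$, and suppose that $s=2r+3u+4\gamma$ with $\gamma>0$. Set $\delta=\gamma/(2n)$. We will find a modification $F'$ with $Z(F')\le s-\delta$, which is a contradiction.

Using Lemma~\ref{lem:sharpen}, replace $F$ by a modification for which the function $w(x)=\#\{i:|f_i(x)|<1\}$ satisfies
\begin{equation}\label{eq:w}
\int w\,d\mu<s+\delta\qquad\text{for all }\mu .
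\end{equation}
The number $s$ remains fixed, and it suffices to modify this new tuple. Put
\[
I(x)=\{i:|f_i(x)|\le1/2\},\qquad v(x)=\#I(x),\qquad m(x)=\lfloor w(x)/2\rfloor .
\]
The functions $w$ and $m$ are lower semicontinuous, $v$ is upper semicontinuous, and $v\le w$. All three vanish outside $U$.

\smallskip
\emph{Step 1: the element to be compared.} Let $Y=\{x:v(x)=w(x)\ge2\}$. At a point of $Y$, each $|f_i|$ lies in $[0,1/2]\cup\{1\}$. It follows that $Y$ is closed and that $I$ and $m$ are locally constant on $Y$. For $x\in Y$, let $i_1<\dots<i_{2m(x)}$ be the first $2m(x)$ elements of $I(x)$, and set
\[
\Theta(x)=\big(f_{i_1}(x)+\mathrm if_{i_2}(x),\ \dots,\ f_{i_{2m(x)-1}}(x)+\mathrm if_{i_{2m(x)}}(x)\big)\in\C^{m(x)}\subset\C^n .
\]
Here $\C^k\subset\C^n$ is the span of the first $k$ standard basis vectors. Extend $\Theta$ to a continuous map $X\to\C^n$. Write $|\cdot|_\infty$ for the largest absolute value of the real and imaginary parts of the coordinates of a vector, so that $|\Theta|_\infty\le1/2$ on $Y$. Consider the closed set
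\[
\Sigma=\{x\in Y:|\Theta(x)|_\infty\ge1/4\}.
\]
Choose $\rho\in D_+$ vanishing exactly on $\Sigma$, and choose $h_k\in D_+$ with open support $\{m\ge k\}$. Define
\[
q=(\|\Theta\|^2+\rho)1_n-\Theta\Theta^*,\qquad b=q\diag(h_1,\dots,h_n)\,q,
\]
where $\|\Theta\|$ is the pointwise Euclidean norm. Outside $\Sigma$ the matrix $q$ is invertible. On $\Sigma$ it is a positive multiple of the projection onto $\Theta^\perp$. Since $\ran b(x)=q(x)\C^{m(x)}$, we have:
\begin{enumerate}[label=(\alph*)]
\item $m-1\le\rk b\le m$;
\item $\ran b(x)\subset\C^{m(x)}$ for $x\in Y$;
\item $\ran b(x)\perp\Theta(x)$ for $x\in\Sigma$.
\end{enumerate}
The function $\psi=\max\{\lfloor v/2\rfloor-1,0\}$ is upper semicontinuous, and $\frac12(v-3\chi_U)\le\psi\le\rk b$. Lemma~\ref{lem:section} gives a continuous section $\xi$ of $\ran b$ with
\begin{equation}\label{eq:xi}
n\,\mu(\{\xi\neq0\})\ge\frac12\Big(\int v\,d\mu-3u\Big)-r-\delta\qquad\text{for all }\mu .
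\end{equation}
After multiplying by a constant, we may assume that $|\xi|_\infty\le1/2$.

\smallskip
\emph{Step 2: the modification.} On $Y$, put
\[
\lambda=\max\{4|\Theta|_\infty-1,0\}\in[0,1],\qquad\Theta'=\lambda\Theta+(1-\lambda)\xi .
\]
By (b), $\Theta'(x)\in\C^{m(x)}$, and $|\Theta'|_\infty\le1/2$. If $\xi(x)\ne0$, then $\Theta'(x)\neq0$. This is clear when $\lambda(x)=0$. Otherwise $x\in\Sigma$, and (c) gives $\langle\Theta'(x),\Theta(x)\rangle=\lambda(x)\|\Theta(x)\|^2>0$.

For $x\in Y$, define $f'_{i_1}(x),\dots,f'_{i_{2m(x)}}(x)$ to be the real and imaginary parts of the coordinates of $\Theta'(x)$, in the order used for $\Theta$. For the other indices set $f_i'(x)=f_i(x)$. Each $f_i'$ is continuous on $Y$. It agrees with $f_i$ on $Y\cap\{|f_i|\ge1/2\}$, because $\lambda(x)=1$ whenever one of the selected coordinates has absolute value $1/2$. By Tietze's theorem, $f_i'$ extends to a continuous function $X\to[-1,1]$ that agrees with $f_i$ on all of $\{|f_i|\ge1/2\}$. In particular $F'=(f_i')_i$ is a modification of $F$.

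\smallskip
\emph{Step 3: counting zeros.} Let $z(x)=\#\{i:f_i'(x)=0\}$. We claim that
\begin{equation}\label{eq:z}
z\le v\qquad\text{and}\qquad z\le w-\chi_{\{\xi\ne0\}} .
\end{equation}
The first inequality holds because $f_i'(x)$ can vanish only for $i\in I(x)$. It implies the second at points where $\xi$ vanishes. Suppose $\xi(x)\ne0$; then $w(x)\ge2$ by (a). If $x\notin Y$, then $z(x)\le v(x)<w(x)$. If $x\in Y$, then $\Theta'(x)\neq0$, so $f_i'(x)\neq0$ for some $i\in I(x)$, and again $z(x)<w(x)$. This proves \eqref{eq:z}.

Fix $\mu$. If $\int v\,d\mu\le s-\gamma$, then $\int z\,d\mu\le s-\delta$ by the first inequality in \eqref{eq:z}. Otherwise $\int v\,d\mu>2r+3u+3\gamma$, and \eqref{eq:xi} gives
\[
n\,\mu(\{\xi\ne0\})\ge\tfrac32\gamma-\delta\ge\gamma .
\]
By \eqref{eq:w} and the second inequality in \eqref{eq:z}, we then have $\int z\,d\mu<s+\delta-\gamma/n=s-\delta$. Thus $Z(F')\le s-\delta$.
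\end{proof}

The error term $3u$ does not depend on the length of the tuple. We can therefore remove it by moving an arbitrary tuple into a small set, however much longer the tuple becomes.

\begin{proposition}\label{prop:lower}
If $r$ is a tracial bound, then $\zeta(X,G)\le2r$.
\end{proposition}

\begin{proof}
Let $F=(f_1,\dots,f_n)$ be a tuple and let $\delta>0$. Choose a nonempty, non-dense open set $U$ with $\sup_\mu\mu(U)<\delta$, and take $g_l,W_l$ from Lemma~\ref{lem:cells}. By Tietze's theorem there are continuous functions $f_{i,l}\colon X\to[-1,1]$, equal to $1$ outside $U$, with
\[
f_{i,l}(g_lx)=f_i(x)\qquad(x\in\overline{W_l}).
\]
By Lemma~\ref{lem:round}, the tuple $(f_{i,l})_{i,l}$ has a modification $(f'_{i,l})_{i,l}$ with $Z((f'_{i,l})_{i,l})<2r+3\delta$.

Define $f_i'(x)=f'_{i,l}(g_lx)$ on each of the disjoint closed sets $\overline{W_l}$. This agrees with $f_i(x)$ whenever $|f_i(x)|=1$. By Tietze's theorem again, these functions extend to a modification $F'$ of $F$. For all $\mu$, invariance gives
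\[
\sum_i\mu(\{f_i'=0\})\le\sum_{i,l}\mu(\{f'_{i,l}=0\})+n\,\mu\Big(X\setminus\bigcup_lW_l\Big)<2r+(n+3)\delta .
\]
Letting $\delta\to0$ shows that $\zeta(F)\le2r$.
\end{proof}

We arrive at the main result, which contains Theorem~\ref{thm:introB}.

\begin{theorem}\label{thm:main}
Let $G\acts X$ be a minimal action of a countable group on an infinite compact metrisable space, admitting an invariant probability measure.
\begin{enumerate}[label=\normalfont(\roman*)]
\item A number $r\ge0$ is a tracial bound if and only if $r\ge\frac12\dim(X,G)$.
\item We have $\dim(X,G)=\zeta(X,G)$.
\item We have $\rcd(D\subset A)\ge\frac12\dim(X,G)$. If $(D\subset A)$ has dynamical comparison, then every finite $r\ge\frac12\dim(X,G)$ is a comparison bound, and so equality holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Every finite $r\ge\frac12\dim(X,G)$ is a tracial bound by Proposition~\ref{prop:upper}. Conversely, for every tracial bound $r$, Lemma~\ref{lem:dimzeta} and Proposition~\ref{prop:lower} give
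\[
\dim(X,G)\le\zeta(X,G)\le2r .
\]
This proves (i). Taking $r=\frac12\dim(X,G)$ proves (ii) when the dimension is finite, and otherwise (ii) follows from Lemma~\ref{lem:dimzeta}.

The inequality in (iii) holds because comparison bounds are tracial bounds. Under dynamical comparison, the elements $a',b'$ of Proposition~\ref{prop:upper} satisfy $a'\prec b'$, which gives the rest.
\end{proof}

Next we deduce Corollary~\ref{cor:introC}. We use the theorem of Kerr and Szab\'o that a free action of a countably infinite amenable group on a compact metrisable space is almost finite if and only if it has both the small boundary property and comparison of open sets \cite[Theorem~6.1]{KerSza20}.

\begin{corollary}\label{cor:TW}
Let $G\acts X$ be a free minimal action of a countably infinite amenable group on a compact metrisable space. The following are equivalent:
\begin{enumerate}[label=\normalfont(\roman*)]
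\item $(D\subset A)$ has fibrewise diagonal comparison.
\item The action is almost finite.
\item $(D\subset A)$ has dynamical comparison and $\dim(X,G)=0$.
\item $(D\subset A)$ is tracially $\mathcal Z$-stable.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i). Then $\zeta(X,G)=0$ by Proposition~\ref{prop:lower}, so the action has the small boundary property by Lemma~\ref{lem:sbp}. It has comparison of open sets by Proposition~\ref{prop:kerr}. Hence (ii) holds.

Assume (ii). The small boundary property gives $\dim(X,G)=0$ by Lemmas~\ref{lem:sbp} and~\ref{lem:dimzeta}. Each action $G\times\Z/n\acts X\times\Z/n$ is free and almost finite: replace a tower with base $V$ and shape $S$ by the tower with base $V\times\{0\}$ and shape $S\times\Z/n$. These actions therefore have comparison of open sets, and (iii) follows from Remark~\ref{rmk:dyn}.

The implication (iii)$\implies$(i) is Theorem~\ref{thm:main}(iii). The equivalence of (ii) and (iv) is proved in \cite{LiaTik22,KLTV24}.
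\end{proof}

Finally we prove Corollary~\ref{cor:introD}, in a slightly more detailed form.

\begin{corollary}\label{cor:mdim}
Let $G\acts X$ be a minimal action of a countably infinite amenable group on an infinite compact metrisable space.
\begin{enumerate}[label=\normalfont(\roman*)]
\item We have $\rcd(D\subset A)\ge\frac12\mdim(X,G)$.
\item If $G$ is finitely generated of polynomial growth, then $\rcd(D\subset A)=\frac12\dim(X,G)$.
\item If $G=\Z^d$ and the action is free, then $\rcd(D\subset A)=\frac12\mdim(X,G)$. For $d=1$ this number is the radius of comparison of $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
For amenable groups $\mdim(X,G)\le\dim(X,G)$, with equality under the uniform Rokhlin property \cite[Section~9]{Mey26}. Thus (i) follows from Theorem~\ref{thm:main}.

Minimal actions of finitely generated groups of polynomial growth on compact metrisable spaces have comparison of open sets \cite[Theorem~A]{Nar22}. Applying this to $G\times\Z/n\acts X\times\Z/n$ shows that the pair has dynamical comparison, which gives (ii).

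Free minimal actions of $\Z^d$ have the uniform Rokhlin property \cite[Theorem~4.2]{Niu24}. For a minimal homeomorphism of an infinite compact metrisable space, the radius of comparison of $A$ is half the mean dimension \cite{OAI26b}. Together with (ii), these facts give (iii).
\end{proof}

\section{Comparison in the ambient algebra}\label{sec:ambient}

\noindent Definition~\ref{def:intro} mentions only matrices over $D$, whereas the diagonal comparison of \cite{KopWin24} addresses all positive matrices over $A$. In the setting of Corollary~\ref{cor:TW}, the former already forces comparison in $A$ to factor through the diagonal.

\begin{proposition}\label{prop:ambient}
Let $G\acts X$ be a free minimal action of a countably infinite amenable group, and assume that $(D\subset A)$ has fibrewise diagonal comparison. Let $a,b\in M_\infty(A)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all tracial states $\tau$ on $A$, and let $\varepsilon>0$. Then there are diagonal elements $a'\prec b'$ such that $(a-\varepsilon)_+\precsim a'$ and $b'\precsim b$ in $M_\infty(A)$.
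\end{proposition}

\begin{proof}
By Corollary~\ref{cor:TW}, the pair has dynamical comparison and the action is almost finite. So $A$ is $\mathcal Z$-stable \cite[Theorem~12.4]{Ker20}, and it has strict comparison with respect to traces \cite{Ror04}. By freeness, the tracial states of $A$ are the maps $\tau_\mu=\mu\circ\Phi$, where $\Phi\colon A\to D$ is the canonical expectation.

Put $g_\eta(t)=\min\{t/\eta,1\}$. Then
\[
d_\tau((a-\varepsilon)_+)\le\tau(g_\varepsilon(a))\le d_\tau(a),
\]
and $\tau(g_\eta(b))$ increases to $d_\tau(b)$ as $\eta\to0$. By compactness of the trace space there are $\eta,\kappa>0$ such that $\tau(g_\varepsilon(a))+\kappa<\tau(g_\eta(b))$ for all $\tau$.

Let $f\in D_+$ be the sum of the images under $\Phi$ of the diagonal entries of $g_\varepsilon(a)$, so that $\tau_\mu(g_\varepsilon(a))=\int f\,d\mu$. Apply Theorem~\ref{thm:div} to $f+\kappa/3$ and to $f+2\kappa/3$, with $\delta=\kappa/6$. This gives diagonal elements $a',b'$ with
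\[
d_{\tau_\mu}((a-\varepsilon)_+)<d_\mu(a')<d_\mu(b')<d_{\tau_\mu}(b)\qquad\text{for all }\mu .
\]
Strict comparison and dynamical comparison now give the three relations.
\end{proof}

The exact constant in Theorem~\ref{thm:main} depends on the dynamics, through the passage to a small set in Proposition~\ref{prop:lower}.

\begin{example}
Let the trivial group act on $X=[0,1]$. All point masses are invariant, so $\dim(X,G)=1$. In the proof of Proposition~\ref{prop:upper}, the cover $\mathcal V$ can be taken to have order at most $1$. The term $\lfloor j(y)/2\rfloor$ in \eqref{eq:flags} then vanishes on $\phi(X)$, and the proof shows that $0$ is a tracial bound. So minimality cannot simply be dropped from Theorem~\ref{thm:main}(i).
\end{example}

\begin{remark}
Two questions separate Theorem~\ref{thm:main} from the Phillips--Toms conjecture for free minimal actions of general amenable groups.

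The first is whether $\dim(X,G)=\mdim(X,G)$ for all such actions. This holds under the uniform Rokhlin property, and we do not know it in general.

The second is whether $\rcd(D\subset A)$ always equals the radius of comparison of $A$. Our lower bound uses the fibrewise condition exactly once, in Lemma~\ref{lem:section}, to obtain a section that is nonzero on a set whose measure is bounded below independently of the elements implementing the comparison. A Cuntz subequivalence in $A$ may mix fibres along long pieces of an orbit, and we cannot extract such a section from it. By Corollary~\ref{cor:TW}, almost finiteness would follow from $\mathcal Z$-stability of $A$ if, in that case, comparison of matrices over $D$ could always be implemented fibrewise through the diagonal.
\end{remark}

\end{document}
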